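\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Fl}{\operatorname{F\ell}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Schub}{{\mathfrak S}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{The largest Schubert intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The coefficients in a product of Schubert classes count the flags
that satisfy a list of general incidence conditions. For products of
two classes, nonnegative formulas have recently been found by Spink
and Tewari \cite{ST}, Lam \cite{Lam}, and Hodges and Yin \cite{HY}.
These formulas do not make it evident how large the coefficients can
be.

On Grassmannians this question is answered by the representation
theory of symmetric groups. The largest coefficient in a product of
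total degree $k$ is the largest dimension of an irreducible
representation of $S_k$, which is $\sqrt{k!}\,e^{-O(\sqrt k)}$. For
two factors, Stanley observed that the largest Littlewood--Richardson
coefficient of degree $k$ is $2^{k/2-O(\sqrt k)}$. Pak, Panova, and
Yeliussizov \cite{PPY} studied the shapes for which this size is
reached. The proofs use the orthogonality of characters, which is
not available for general Schubert classes.

In this paper we treat the same extremal problems on all flag
varieties of type $A$. When any number of factors is allowed, we
solve them asymptotically. Every coefficient of degree $k$ is at most
$\sqrt{k!}$, and the largest Schubert problem on the variety of flags
in $\C^n$ has
\[ \Big(\big(\tfrac{\sqrt e}{8}+o(1)\big)\,n\Big)^{\binom n2} \]
solutions. For two factors, we prove that the largest structure
constant of degree $k$ is $(\gamma+o(1))^k$ for a finite constant
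$\gamma$, and that $\gamma>\sqrt2$. Thus the growth is still
exponential, but Stanley's estimate fails by an exponential factor.
We know of no earlier proofs of these statements. Our results for two
factors are not complete: we do not find the value of $\gamma$, and we
do not determine the asymptotics of the largest structure constant as
a function of $n$.

Section \ref{sec:cohom} fixes notation, and section
\ref{sec:results} states the theorems. Section \ref{sec:combin}
contains a lemma on partially ordered sets and a construction of
large structure constants. In section \ref{sec:geom} we estimate the
degrees of Schubert varieties. The theorems are proved in section
\ref{sec:proof}.

\section{Intersection numbers on flag varieties}
\label{sec:cohom}

\subsection{Schubert classes}

Let $\Fl(n)=\operatorname{GL}_n(\C)/B$ be the variety of complete
flags in $\C^n$, and let $N=\binom n2$ be its dimension. For
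$w\in S_n$ set
\[ \Inv(w)=\{(i,j) : i<j,\ w(i)>w(j)\} \,. \]
This set has $\ell(w)$ elements. We write $R(w)$ for the number of
reduced words of $w$, and $w_0$ for the longest permutation.

The Schubert variety $X_w$ is the closure of the cell $BwB/B$. This
cell is an affine space with coordinates $z_{ij}$ for
$(i,j)\in\Inv(w)$. To describe them, let $L(z)$ be the lower
unitriangular matrix with $z_{ij}$ in row $j$ and column $i$, and
with zeros in the other positions below the diagonal. The point $z$
is the flag whose $r$th space is spanned by the first $r$ columns of
$wL(z)$.

The Schubert classes $\sigma_u\in H^*(\Fl(n))$ form the basis dual to
the classes $[X_u]$. If $\ell(u_1)+\dots+\ell(u_s)=\ell(w)$, we call
\[ c^w_{u_1,\dots,u_s}=\int_{X_w}\sigma_{u_1}\cdots\sigma_{u_s} \]
an {\em intersection number of degree $\ell(w)$}. It is a nonnegative
integer, and for $s=2$ it is a structure constant. The intersection
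numbers of partial flag varieties are among these numbers.

The same numbers describe the multiplication of the Schubert
polynomials $\Schub_u$. They do not change when all the permutations
are shifted by $u\mapsto1^m\times u$. We also have
\begin{equation}\label{eqn:cross}
  \Schub_{u\times u'}=\Schub_u\,\Schub_{1^m\times u'}
  \qquad\text{for } u\in S_m \,.
\end{equation}
We refer to \cite{Mac} for these facts.

\subsection{Divisors}

Set $\omega_r=\sigma_{s_r}$. This class is represented by
$x_1+\dots+x_r$. Monk's formula says that $\omega_r\sigma_u$ is the
sum of the classes $\sigma_{ut_{ij}}$ for which $i\le r<j$ and
$\ell(ut_{ij})=\ell(u)+1$, where $t_{ij}$ is a transposition. For a
sequence $a=(a_1,\dots,a_{n-1})$ of nonnegative integers with sum
$\ell(w)$, put
\[ I_a(w)=\int_{X_w}\omega_1^{a_1}\cdots\omega_{n-1}^{a_{n-1}} \,. \]
If $s_{r_1}\cdots s_{r_\ell}$ is a reduced word for $u$, then
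$\sigma_u$ occurs in $\omega_{r_1}\cdots\omega_{r_\ell}$ by Monk's
formula. Hence for each intersection number there is a sequence $a$
such that
\begin{equation}\label{eqn:reduce}
  c^w_{u_1,\dots,u_s}\le I_a(w) \,.
\end{equation}

Let $\rho=\omega_1+\dots+\omega_{n-1}$ and
$d(w)=\int_{X_w}\rho^{\ell(w)}$. Since $\rho^\ell$ is the sum of
$d(u)\sigma_u$ over all $u$ of length $\ell$, we also have
\begin{equation}\label{eqn:degree}
  c^w_{u_1,\dots,u_s}\,d(u_1)\cdots d(u_s)\le d(w) \,.
\end{equation}
Degrees of Schubert varieties are studied by Postnikov and Stanley in
\cite{PS}, where one also finds the classical formula
\begin{equation}\label{eqn:weyl}
  \int_{\Fl(n)}\Big(\sum_r y_r\omega_r\Big)^N
  =N!\prod_{1\le i<j\le n}\frac{t_j-t_i}{j-i}\,,
  \qquad t_i=y_1+\dots+y_{i-1} \,.
\end{equation}

\subsection{Partitions}

We let $\lambda'$ denote the conjugate of a partition $\lambda$, and
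$p(k)=e^{O(\sqrt k)}$ the number of partitions of $k$. The numbers of
standard tableaux of shapes $\lambda$ and $\lambda/\pi$ are denoted by
$f^\lambda$ and $f^{\lambda/\pi}$. Recall that
$\sum_{|\lambda|=k}(f^\lambda)^2=k!$.

For $K\ge\lambda'_1$, let $[\lambda,K]$ be the Grassmannian
permutation with Schubert polynomial $s_\lambda(x_1,\dots,x_K)$. It
sends $K+1-r$ to $K+1-r+\lambda_r$ for $1\le r\le K$, and it fixes
every integer outside the interval from $K-\lambda'_1+1$ to
$K+\lambda_1$.

\section{The largest intersection numbers}
\label{sec:results}

\subsection{Products of a given degree}

Our first result bounds an intersection number in terms of $w$ alone.

\begin{thm}\label{thm:degree}
If $\ell(w)=k$, then
\[ c^w_{u_1,\dots,u_s}\ \le\ \min\Big\{R(w),\,\frac{k!}{R(w)}\Big\}
   \ \le\ \sqrt{k!} \,. \]
\end{thm}

The coefficient of $\sigma_{[\lambda,k]}$ in $\omega_k^k$ is
$f^\lambda$, and some $\lambda$ satisfies
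$f^\lambda\ge\sqrt{k!/p(k)}$. So the largest intersection number of
degree $k$, taken over all flag varieties of type $A$, is
$\sqrt{k!}\,e^{-O(\sqrt k)}$.

\begin{example}
The permutation $w=3412$ has two reduced words. The bound $R(w)$ is
attained by $\int_{X_w}\omega_2^4=2$, which counts the lines meeting
four general lines in space. For $w=s_1s_3\cdots s_{2k-1}$ we have
$R(w)=k!$, and the bound $k!/R(w)=1$ is attained.
\end{example}

\subsection{Products on a given flag variety}

Let $M(n)$ be the largest intersection number with $w\in S_n$. Since
$[X_w]$ is itself a Schubert class, it follows from
(\ref{eqn:reduce}) that $M(n)=\max_a I_a(w_0)$. With the convention
$0^0=1$, set
\[ \Delta_n=\prod_{j=0}^{n-1}
   \left(\frac{j^{2j}\,(j+1)^{j+1}}{(n+j-1)^{n+j-1}}\right)^{1/2}
   \qquad\text{and}\qquad
   D_n=\frac{N!\,\Delta_n}{1!\,2!\cdots(n-1)!} \,. \]

\begin{thm}\label{thm:rank}
For $n\ge2$ we have $D_n\le M(n)\le(8n)^{n/2}D_n$. In particular,
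\[ \log M(n)=N\log\frac{\sqrt e\,n}{8}+O(n\log n) \,. \]
If sequences $a=a(n)$ satisfy $I_a(w_0)\ge M(n)e^{-o(n^2)}$, then
\[ \max_{1\le i<n}\Big|\frac{a_1+\dots+a_i}{N}
   -\sin^2\frac{\pi i}{2n}\Big|\longrightarrow0 \,. \]
\end{thm}

\begin{example}
We have $D_4=12/(5\sqrt5)\approx1.07$. Expanding (\ref{eqn:weyl})
shows that $M(4)=2$. This value is attained for $a=(2,3,1)$,
$(2,2,2)$, $(1,4,1)$, and $(1,3,2)$.
\end{example}

\subsection{Structure constants}

Let $C(k)$ be the largest structure constant $c^w_{u,v}$ with
$\ell(w)=k$. No restriction is placed on $n$.

\begin{thm}\label{thm:two}
If $\ell(w)=k$, then
\begin{equation}\label{eqn:exp}
  c^w_{u_1,\dots,u_s}\le
  (8e^2)^k\,\frac{k!}{\ell(u_1)!\cdots\ell(u_s)!} \,.
\end{equation}
The limit $\gamma=\lim C(k)^{1/k}$ exists, and
$\sqrt2<\gamma\le16e^2$.
\end{thm}

We have not tried to optimize the upper bound for $\gamma$.

\section{Combinatorics of posets and skew shapes}
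\label{sec:combin}

The first lemma will be applied to the partial order formed by the
inversions of a permutation.

\begin{lemma}\label{lemma:poset}
Let $P$ be a finite poset with exactly $k$ pairs $x\prec y$. There is
a strictly increasing function $\varphi:P\to[0,1]$ such that
\[ \prod_{x\prec y}\big(\varphi(y)-\varphi(x)\big)\ge(4e)^{-k} \,. \]
\end{lemma}
\begin{proof}
Let $a_x$ and $b_x$ be the numbers of elements strictly below and
strictly above $x$. Put $t_x=a_x+b_x+2$ and
$\varphi(x)=(a_x+1)/t_x$. If $x\prec y$, then $a_x<a_y$ and
$b_y<b_x$, so
\[ \varphi(y)-\varphi(x)
   =\frac{(a_y+1)(b_x+1)-(a_x+1)(b_y+1)}{t_xt_y}
   \ge\frac{a_y-a_x}{t_y}\cdot\frac{b_x+1}{t_x}>0 \,. \]
List the elements below $y$ in an order compatible with $P$. The
$j$th of them satisfies $a_x\le j-1$. Therefore
\[ \prod_{x\,:\,x\prec y}(a_y-a_x)\ge a_y!
   \ge\Big(\frac{a_y+1}{e}\Big)^{a_y} . \]
Collecting the factors that belong to each element, we see that the
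product in the lemma is at least
\[ \prod_{y\in P}e^{-a_y}\,\varphi(y)^{a_y}\,(1-\varphi(y))^{b_y} \,. \]
If $a+b>0$, then $q^a(1-q)^b$ is a unimodal function of $q\in[0,1]$
with maximum at $a/(a+b)$, and $(a+1)/(a+b+2)$ lies between this
point and $1/2$. So the factor for $y$ is at least
$e^{-a_y}2^{-a_y-b_y}$. This also holds if $a_y=b_y=0$. The lemma
follows because $\sum a_y=\sum b_y=k$.
\end{proof}

The next lemma produces a structure constant from a product of three
Schur polynomials, two of which combine to a single Schubert
polynomial.

\begin{lemma}\label{lemma:three}
Let $\mu$, $\nu$, and $\pi\subset\lambda$ be partitions with
$|\pi|=|\mu|+|\nu|$, and set $m=|\lambda|-|\pi|$. Suppose that for
some $h$, the shape $\lambda/\pi$ has no boxes in the first $h$ rows
and $\mu'_1+\lambda_{h+1}\le h$. Then
\[ C(|\lambda|)\ge c^\pi_{\mu,\nu}\cdot
   \frac{f^{\lambda/\pi}}{p(m)\sqrt{m!}} \,, \]
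where $c^\pi_{\mu,\nu}$ is the Littlewood--Richardson coefficient.
\end{lemma}
\begin{proof}
Take $K$ large, and then $n$ large. Adding a box to row $r$ of a
partition multiplies its Grassmannian permutation on the right by a
transposition $t_{ij}$ with $i=K+1-r$ and $j>K$. When $r>h$, this
step is allowed in Monk's formula for $\omega_{K-h}$. Hence the
coefficient of $\sigma_{[\lambda,K]}$ in
$\omega_{K-h}^m\,\sigma_{[\pi,K]}$ is at least $f^{\lambda/\pi}$. We
have $\omega_{K-h}^m=\sum_{|\kappa|=m}f^\kappa\sigma_{[\kappa,K-h]}$
and $f^\kappa\le\sqrt{m!}$. So there is a partition $\kappa$ with
\[ c^{[\lambda,K]}_{[\kappa,K-h],\,[\pi,K]}
   \ge\frac{f^{\lambda/\pi}}{p(m)\sqrt{m!}} \,. \]
In particular $[\kappa,K-h]\le[\lambda,K]$ in the Bruhat order.
Comparing the largest of the first $K-h$ values of these permutations
gives $\kappa_1\le\lambda_{h+1}$.

It follows that $[\kappa,K-h]$ fixes all integers greater than
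$K-\mu'_1$, while $[\mu,K]$ fixes all the others. By
(\ref{eqn:cross}), their product $u$ satisfies
$\sigma_u=\sigma_{[\kappa,K-h]}\,\sigma_{[\mu,K]}$. Since all
structure constants are nonnegative, we obtain
\[ c^{[\lambda,K]}_{u,\,[\nu,K]}\ge
   c^\pi_{\mu,\nu}\cdot c^{[\lambda,K]}_{[\kappa,K-h],\,[\pi,K]} \,.
   \qedhere \]
\end{proof}

We will use the limit shape theorem of Logan--Shepp and
Vershik--Kerov \cite{LS,VK1,VK2} in the following form. Give each
partition $\pi$ of $k$ the Plancherel probability $(f^\pi)^2/k!$.
There is a continuous, decreasing, convex bijection
$g_0:[0,2]\to[0,2]$, equal to its own inverse, such that
\[ \max_{1\le j\le2\sqrt k}\,
   \big|\pi'_j/\sqrt k-g_0(j/\sqrt k)\big|\longrightarrow0 \]
in probability. In particular $\pi'_1/\sqrt k\to2$. We put
$g(x)=\sqrt2\,g_0(x/\sqrt2)$. The averaging argument in the next lemma
is of the kind used in \cite{PPY}.

\begin{lemma}\label{lemma:planch}
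For all large $a$ there are partitions $\mu,\nu$ of $a$ and $\pi$ of
$2a$ such that
\[ c^\pi_{\mu,\nu}\ge2^ae^{-O(\sqrt a)}\,,\qquad
   \mu'_1\le2.1\sqrt a\,,\qquad
   \pi'_j=\sqrt a\,\big(g(j/\sqrt a)+o(1)\big)\,, \]
where the last estimate is uniform for $1\le j\le\sqrt a$.
\end{lemma}
\begin{proof}
Give a triple $(\mu,\nu,\pi)$ the weight
$c^\pi_{\mu,\nu}f^\mu f^\nu f^\pi/(2a)!$. Restriction and induction
for $S_a\times S_a\subset S_{2a}$ give
\[ \sum_{\mu,\nu}c^\pi_{\mu,\nu}f^\mu f^\nu=f^\pi
   \qquad\text{and}\qquad
   \sum_\pi c^\pi_{\mu,\nu}f^\pi=\binom{2a}{a}f^\mu f^\nu \,. \]
So the weights form a probability measure whose three marginals are
Plancherel measures. If the error term tends to zero slowly enough,
the last two conditions therefore hold with probability at least
$1/2$. Some triple satisfying them has weight at least
$\frac12p(2a)^{-3}$. Since
$f^\mu f^\nu f^\pi\le a!\sqrt{(2a)!}$, this triple has
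$c^\pi_{\mu,\nu}\ge\frac12p(2a)^{-3}\binom{2a}{a}^{1/2}$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\limsup C(k)^{1/k}>\sqrt2$.
\end{prop}
\begin{proof}
Since $g(0)=2\sqrt2$, we can fix $0<\beta<0.1$ with $g(\beta)>2.5$.
The function $g$ is convex and equal to its inverse, so its slope is
at most $-1$ to the left of its fixed point. Thus
\begin{equation}\label{eqn:slope}
  g(x)-g(x')\ge x'-x \qquad\text{for } 0\le x\le x'\le\beta \,.
\end{equation}
Let $a$ be large and take $\mu,\nu,\pi$ from Lemma
\ref{lemma:planch}. Set $b=\lfloor\beta\sqrt a\rfloor$ and
$t=\lfloor b/100\rfloor$. Define $\lambda$ by adding $t$ boxes to each
of the first $b$ columns of $\pi$, so that $\lambda/\pi$ has $m=bt$
boxes. Put $h=\pi'_{b+1}$. All the new boxes lie below row $h$, and
$\lambda_{h+1}\le b$. We also have $h\ge2.4\sqrt a\ge\mu'_1+b$. So
Lemma \ref{lemma:three} applies.

Order the boxes of $\lambda/\pi$ coordinatewise. If
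$(i,j)\le(i',j')$, then
\[ \pi'_j<i\le i'\le\pi'_{j'}+t\le\pi'_j+t \,. \]
This gives $i'-i<t$ and $\pi'_j-\pi'_{j'}<t$. By (\ref{eqn:slope}),
the second inequality implies $j'-j\le t+o(\sqrt a)\le2t$. Hence every
chain has at most $3t$ boxes.

Let $m_r$ be the number of boxes at which the longest chain ending
there has $r$ elements. Numbering the boxes by increasing $r$, with
ties broken in any way, gives a standard tableau. Therefore
$f^{\lambda/\pi}\ge m_1!\cdots m_{3t}!\ge m!/(3t)^m$, and
\[ \frac{f^{\lambda/\pi}}{\sqrt{m!}}
   \ge\Big(\frac{m}{9et^2}\Big)^{m/2}
   \ge\Big(\frac{100}{9e}\Big)^{m/2}\ge2^m \,. \]
We conclude that $C(2a+m)\ge2^{a+m}e^{-O(\sqrt a)}$. As $a$ grows,
$m/a$ tends to $\varepsilon=\beta^2/100$. The upper limit is therefore
at least $2^{(1+\varepsilon)/(2+\varepsilon)}>\sqrt2$.
\end{proof}

\section{Geometric estimates}
\label{sec:geom}

Throughout this section $w\in S_n$ has length $k\ge1$. Identify $S_k$
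with the group of permutations of $\Inv(w)$. Let $H$ be the subgroup
that preserves first coordinates, and $H'$ the subgroup that preserves
second coordinates. The {\em Specht module\/} of $\Inv(w)$ is the left
ideal
\[ \C[S_k]\,\eta\,\eta'\,,\qquad\text{where}\quad
   \eta=\sum_{h\in H}h\,,\quad
   \eta'=\sum_{h\in H'}\operatorname{sgn}(h)\,h \,. \]
Up to a permutation of columns, $\Inv(w)$ is the Rothe diagram of $w$.
A theorem of Kra\'skiewicz \cite{Kr} states that this module has
dimension $R(w)$; see also \cite{RS}.

The next proof obtains linearly independent functions from the points
of a transversal intersection. This idea is due to Belkale
\cite{Bel}, who used it on Grassmannians. A determinant of the same
form as ours appears in Lam's rule for two factors \cite{Lam}.

\begin{prop}\label{prop:words}
For every sequence $a$ we have $I_a(w)\le R(w)$.
\end{prop}
\begin{proof}
Write the monomial in the divisors as
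$\omega_{r_1}\cdots\omega_{r_k}$. On the open cell of $X_w$, a general
Schubert divisor of class $\omega_{r_t}$ has the equation
\[ \det M_t(z)=0\,,\qquad M_t(z)=A_t\,L(z)\,P_t \,. \]
Here $A_t$ is a general $r_t\times n$ matrix, and $P_t$ consists of
the first $r_t$ columns of the identity matrix. By Kleiman's
transversality theorem, these $k$ equations have exactly $I_a(w)$
solutions, and their Jacobian is nonzero at each solution.

In particular $M_t(z)$ has corank one at a solution $z$. Its adjugate
is then a product $\psi_t(z)\chi_t(z)$ of a column and a row, with
$M_t(z)\psi_t(z)=0$ and $\chi_t(z)M_t(z)=0$. Define vectors in $\C^n$
by $X^t(z)=P_t\psi_t(z)$ and $Y^t(z)=\chi_t(z)A_t$. We will evaluate
the polynomial
\[ \Phi(X,Y)=\det\big(X^t_i\,Y^t_j\big)_{1\le t\le k,\ (i,j)\in\Inv(w)} \]
at these vectors.

The derivative of $\det M_t$ with respect to $z_{ij}$ at a solution
$z$ is $X^t_i(z)Y^t_j(z)$. So $\Phi(X(z),Y(z))$ is the Jacobian, which
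is nonzero. If $z'$ is a different solution, then for each $t$ we have
\[ 0=\chi_t(z)\big(M_t(z')-M_t(z)\big)\psi_t(z')
    =\sum_{(i,j)\in\Inv(w)}X^t_i(z')\,Y^t_j(z)\,(z'_{ij}-z_{ij}) \,. \]
Thus $z'-z$ is a nonzero vector in the kernel of the matrix defining
$\Phi(X(z'),Y(z))$, and this determinant vanishes. It follows that the
$I_a(w)$ polynomials $\Phi(X(z),Y)$ in the variables $Y$ are linearly
independent.

These polynomials lie in the span $W$ of the coefficients of $\Phi$,
regarded as a polynomial in $X$. Expand $\Phi$ as a sum over
$\tau\in S_k$. In the term for $\tau$, the monomial in $X$ records
exactly the coset $\tau H$, and the monomial in $Y$ records exactly
the coset $\tau H'$. Denote the latter monomial by $Y_{\tau H'}$. Then
$W$ is spanned by the elements
\[ \sum_{h\in H}\operatorname{sgn}(\tau h)\,Y_{\tau hH'}\,,
   \qquad\tau\in S_k \,. \]
The rule $Y_{\tau H'}\mapsto\operatorname{sgn}(\tau)\,\tau\eta'$ gives
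a well defined injective linear map to $\C[S_k]$, which takes these
elements to $\tau\eta\eta'$. So $W$ is isomorphic to the Specht
module, and $\dim W=R(w)$.
\end{proof}

We next show that $d(w)$ agrees with $k!$ up to an exponential factor
that does not depend on $n$.

\begin{lemma}\label{lemma:upper}
We have $d(w)\le(8e^2)^k\,k!$.
\end{lemma}
\begin{proof}
Define a partial order on $\{1,\dots,n\}$ by setting $i\prec j$ when
$(i,j)\in\Inv(w)$. Take $\varphi$ from Lemma \ref{lemma:poset}, and
give the variable $z_{ij}$ the weight
$\delta_{ij}=\varphi(j)-\varphi(i)>0$.

Consider the minor of $L(z)$ with columns $1,\dots,r$ and row set $J$.
Each of its monomials comes from a bijection
$\tau:\{1,\dots,r\}\to J$ such that, for every $i$, either
$\tau(i)=i$ or $(i,\tau(i))\in\Inv(w)$. The weight of this monomial is
\[ \sum_{i\le r}\big(\varphi(\tau(i))-\varphi(i)\big)
   =\sum_{j\in J,\ j>r}\varphi(j)-\sum_{i\le r,\ i\notin J}\varphi(i)
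   \le\#\{j\in J:j>r\} \,. \]
Let $m_r$ be the number of indices $i\le r$ with $w(i)>r$. This is
also the number of indices $j>r$ with $w(j)\le r$. The elements $j>r$
of $J$ give pairwise disjoint inversions $(i,j)$ with
$i=\tau^{-1}(j)\le r$, and each of these satisfies $w(i)>r$ or
$w(j)\le r$. So the weight is at most $2m_r$. Moreover
\[ \sum_r m_r=\sum_i\max(w(i)-i,0)\le k \,, \]
since $i$ is the first coordinate of at least $w(i)-i$ inversions.

The projective embedding given by $\rho$ is defined by the products of
one such minor for each $r$. All monomials in these products have
weight at most $2k$. Their exponents therefore lie in the simplex
$\{x\ge0:\sum\delta_{ij}x_{ij}\le2k\}$. A general linear section of
$X_w$ of codimension $k$ consists of $d(w)$ points, all in the open
torus where every $z_{ij}$ is nonzero. By Kushnirenko's theorem
\cite{Ku}, the number of these points is at most $k!$ times the volume
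of the simplex. Hence
\[ d(w)\le\frac{(2k)^k}{\prod\delta_{ij}}\le(8ek)^k\le(8e^2)^k\,k! \,.
   \qedhere \]
\end{proof}

\begin{lemma}\label{lemma:lower}
We have $d(w)\ge k!$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the line bundle of class $\rho$. For $m\ge0$, the
dimension of $H^0(X_w,\mathcal L^m)$ is a polynomial in $m$ that does
not depend on the characteristic of the ground field
\cite[Ch.~3]{BK}. Its leading term is $d(w)m^k/k!$.

Work over an algebraically closed field of prime characteristic $q$.
The Frobenius neighborhood of a point is the subscheme defined by the
$q$th powers of the elements of its maximal ideal. The space
$H^0(\Fl(n),\mathcal L^{q-1})$ is the Steinberg module. It has
dimension $q^N$ and is irreducible under the Frobenius kernel of
$\operatorname{SL}_n$ \cite[II.3.18]{Jan}. Restriction of sections to
the Frobenius neighborhood of a point is nonzero and equivariant for
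this kernel. Since the neighborhood has length $q^N$, the restriction
map is an isomorphism.

Choose a point in the open cell of $X_w$. Its Frobenius neighborhood
in $X_w$ has length $q^k$, and it is a closed subscheme of its
Frobenius neighborhood in $\Fl(n)$. Restriction to this subscheme is
therefore surjective, and it factors through
$H^0(X_w,\mathcal L^{q-1})$. So the latter space has dimension at
least $q^k$. Letting $q$ tend to infinity gives $d(w)/k!\ge1$.
\end{proof}

\section{Proof of the theorems}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By (\ref{eqn:reduce}) and Proposition \ref{prop:words}, it remains to
show that $I_a(w)R(w)\le k!$. The polynomial
\[ \prod_r(x_1+\dots+x_{r+k})^{a_r} \]
is a nonnegative combination of Schubert polynomials, in which
$\Schub_{1^k\times w}$ has coefficient $I_a(w)$. The monomial
$x_1\cdots x_k$ has coefficient $k!$ in this product. By the formula
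of Billey, Jockusch, and Stanley \cite{BJS}, it has coefficient $R(w)$
in $\Schub_{1^k\times w}$, because $(1,\dots,k)$ is a compatible
sequence for every reduced word of $1^k\times w$. The inequality
follows, since Schubert polynomials have nonnegative coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Set $V(t)=\prod_{i<j}|t_j-t_i|$. The maximum of $V$ on $[0,1]^n$ is
classical, and we recall why it equals $\Delta_n$. Selberg's formula
\cite{Sel} gives
\[ \int_{[0,1]^n}V(t)^{2x}\,dt=\prod_{j=0}^{n-1}
   \frac{\Gamma(1+jx)^2\,\Gamma(1+(j+1)x)}
        {\Gamma(2+(n+j-1)x)\,\Gamma(1+x)} \,. \]
Raise both sides to the power $1/(2x)$ and let $x\to\infty$. The left
side tends to $\max V$, and the right side tends to $\Delta_n$ by
Stirling's formula. A maximizing configuration contains both $0$ and
$1$, since otherwise it could be stretched.

Let $F(y)$ be the polynomial (\ref{eqn:weyl}). We have shown that its
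maximum on the simplex $\{y\ge0:\sum y_r=1\}$ is $D_n$. On the other
hand,
\begin{equation}\label{eqn:average}
  F(y)=\sum_a\frac{N!}{a_1!\cdots a_{n-1}!}\,
  y_1^{a_1}\cdots y_{n-1}^{a_{n-1}}\,I_a(w_0) \,.
\end{equation}
On the simplex this is a weighted average of the numbers $I_a(w_0)$,
so $D_n\le M(n)$.

For the opposite bound, fix $a$, put $y=a/N$, and keep only the term
for $a$ in (\ref{eqn:average}). We have $N!\ge(N/e)^N$ and
$m!\le e\sqrt{m+1}\,(m/e)^m$ for $m\ge0$. Together with the inequality
of arithmetic and geometric means, these give
\begin{equation}\label{eqn:term}
  I_a(w_0)\le F(a/N)\prod_r e\sqrt{a_r+1}
  \le\Big(\frac{e^2(n+2)}{2}\Big)^{\frac{n-1}{2}}F(a/N)
  \le(8n)^{n/2}F(a/N) \,.
\end{equation}
Hence $M(n)\le(8n)^{n/2}D_n$. Up to errors $O(n\log n)$, the
logarithms of $N!$, of $\Delta_n$, and of $1!\cdots(n-1)!$ are
\[ N(2\log n-\log2-1)\,,\qquad -N\log4\,,\qquad
   N(\log n-\tfrac32) \,. \]
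This proves the asymptotic formula.

Finally suppose that $I_a(w_0)\ge M(n)e^{-o(n^2)}$, and set
$t_i=(a_1+\dots+a_{i-1})/N$. By (\ref{eqn:weyl}) and (\ref{eqn:term})
we have $V(t)\ge4^{-N}e^{-o(n^2)}$. Let $\theta$ be a weak limit point
of the uniform probability measures on $\{t_1,\dots,t_n\}$. For every
$T>0$, the bound on $V(t)$ implies
\[ \iint\min\big(T,-\log|x-x'|\big)\,d\theta(x)\,d\theta(x')\le\log4 \,, \]
because the diagonal contributes only $T/n$ to the corresponding
finite sums. So $\theta$ has logarithmic energy at most $\log4$. The
least energy of a probability measure on $[0,1]$ is $\log4$, and it is
attained only by the arcsine distribution \cite[Ch.~I]{SaT}. The
measures therefore converge to this distribution. Its quantile
function is $x\mapsto\sin^2(\pi x/2)$, which is continuous and maps
$[0,1]$ onto itself. Since the $t_i$ are increasing and lie in
$[0,1]$, the quantiles converge uniformly. This is the last assertion.
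\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The inequality (\ref{eqn:exp}) follows from (\ref{eqn:degree}) by
applying Lemma \ref{lemma:upper} to $w$ and Lemma \ref{lemma:lower} to
each $u_i$. For $s=2$ it gives $C(k)\le(16e^2)^k$.

Let $u,v,w\in S_m$ and $u',v',w'\in S_{m'}$. From (\ref{eqn:cross})
and the nonnegativity of the structure constants we get
\[ c^{w\times w'}_{u\times u',\,v\times v'}\ge
   c^w_{u,v}\,c^{w'}_{u',v'} \,. \]
Hence $C(k+l)\ge C(k)C(l)$. By Fekete's lemma the limit $\gamma$
exists, and it is at most $16e^2$. Proposition \ref{prop:lower} shows
that $\gamma>\sqrt2$.
\end{proof}

\end{document}
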